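\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{xspace}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\PSPACE}{\ensuremath{\mathsf{PSPACE}}\xspace}
\newcommand{\NP}{\ensuremath{\mathsf{NP}}\xspace}
\newcommand{\TSR}{\textsc{Token Sliding}\xspace}
\newcommand{\TJR}{\textsc{Token Jumping}\xspace}
\newcommand{\reach}{\leftrightsquigarrow}

\title{Token sliding in fork-free graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bartier, Bousquet and M\"uhlenthaler proved that reachability of independent sets under token sliding can be decided in polynomial time in fork-free graphs. We give a short proof of this theorem. It rests on a structural fact: in a prime fork-free graph that contains a claw, every independent set of size at least four has three vertices with a common neighbor. Hence, once modules and vertices adjacent to three tokens have been removed, either the graph is claw-free, and a known algorithm applies, or at most three tokens remain, and exhaustive search applies. We also give a short proof of the accompanying \PSPACE-completeness theorem for $H$-free graphs.
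\end{abstract}

\section{Introduction}

In a reconfiguration problem we are handed two feasible solutions and must decide whether small changes, each preserving feasibility, lead from the first to the second; see~\cite{Nis18} for a survey. For independent sets, one pictures a token on each vertex of the set and moves one token at a time. In \TSR a token has to move along an edge, while in \TJR it may move anywhere. Both problems are \PSPACE-complete~\cite{HD05}, so it is natural to restrict them to \emph{$H$-free} graphs, which have no induced subgraph isomorphic to a fixed graph $H$.

The model for this line of work is the maximum independent set problem. By a theorem of Alekseev~\cite{Ale82}, it is \NP-hard on $H$-free graphs unless each component of $H$ is a path or a subdivided claw. (The \emph{claw} is $K_{1,3}$, and it counts as a subdivided claw.) It is solvable in polynomial time when $H$ is the claw~\cite{Min80,Sbi80}, and also when $H$ is the \emph{fork}, the claw with one edge subdivided once~\cite{Ale04,LM08}. Bartier, Bousquet and M\"uhlenthaler established the following counterparts for reconfiguration.

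\begin{theorem}[\cite{BBM24}]\label{thm:hard}
If some component of $H$ is neither a path nor a subdivided claw, then \TSR and \TJR are \PSPACE-complete on $H$-free graphs.
\end{theorem}

\begin{theorem}[\cite{BBM24}]\label{thm:main}
There is a polynomial-time algorithm for \TSR on fork-free graphs.
\end{theorem}

We state Theorem~\ref{thm:hard} by components so that it also covers disconnected $H$. This note gives short proofs of both theorems, and our main concern is Theorem~\ref{thm:main}. Call a graph \emph{$I$-reduced} if none of its vertices has three neighbors in the independent set $I$. The new ingredient is the following statement, which does not mention reconfiguration.

\begin{theorem}\label{thm:three}
Let $G$ be a prime fork-free graph that contains a claw, and let $I$ be an independent set of $G$. If $G$ is $I$-reduced, then $|I|\le 3$.
\end{theorem}

\paragraph{Overview of the proofs.}
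For Theorem~\ref{thm:hard} we subdivide one edge at a time and compare maximum independent sets by inclusion.

For Theorem~\ref{thm:main} we start as in~\cite{BBM24}: by deleting vertices we make the graph prime and $I$-reduced. Theorem~\ref{thm:three} then ends the proof at once. If there are at most three tokens, we search through all their positions. Otherwise the graph is claw-free, and we call the algorithm of Bonsma, Kami\'nski and Wrochna~\cite{BKW14}. To prove Theorem~\ref{thm:three}, we pick a claw with as many tokens on its leaves as possible. Every other token is adjacent to two leaves or can replace a leaf, and primality limits the number of tokens that can replace the same leaf.

\paragraph{Related work.}
The proof of Theorem~\ref{thm:main} in~\cite{BBM24} reduces the case of maximum independent sets to~\cite{BKW14}. For the other sets it routes tokens along shortest paths, rotates them inside the five minimal fork-free prime extensions of the claw~\cite{BHV04}, and resolves the cycles in the symmetric difference of the two sets. This relies on Alekseev's algorithm and his description of bipartite fork-free graphs~\cite{Ale04}, and on an algorithm for augmenting paths~\cite{GHL06}. Our proof has none of these steps, and its only external ingredient is~\cite{BKW14}. We apply that result to sets of any size; the non-maximum sets are the easier case there.

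The preprocessing is due to~\cite{BBM24}. Lemma~\ref{lem:three} and Rules Z and A below come from that paper, and Rules B and C condense its three rules for modules. We prove all of them here. Modules and related decompositions are also used for token sliding in~\cite{KMM12,BHLOO19,BV26}. Subdividing an edge twice is a device of Poljak~\cite{Pol74}, used in~\cite{Ale82} and, for reconfiguration, in~\cite{BBM24}.

The closest structural result is due to Lozin and Milani\v{c}~\cite{LM08}; see also~\cite[Theorem~4]{DJMV19}. It says that if $G$ is prime and fork-free and $v$ is any vertex, then the prime induced subgraphs of $G-N[v]$ are claw-free. The prime extensions in~\cite{BHV04} have at most seven vertices, so these two results together give a dominating set of size at most seven in Theorem~\ref{thm:three}, and hence the bound $|I|\le 14$. Our proof uses neither result and gives the optimal bound. We are not aware of an earlier use of such a bound in reconfiguration.

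\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation and states the two results that we quote. Section~\ref{sec:hard} proves Theorem~\ref{thm:hard} and is independent of the later sections. Section~\ref{sec:irrelevant} finds vertices that no token can reach. Section~\ref{sec:fork} proves Theorems~\ref{thm:three} and~\ref{thm:main}, and Section~\ref{sec:conclusion} contains final remarks.

\section{Preliminaries}\label{sec:prelim}

Let $G=(V,E)$ be a finite simple graph, and let $\alpha(G)$ be its independence number. For $U\subseteq V$, let $N(U)$ be the set of vertices outside $U$ with a neighbor in $U$, and let $N[U]=U\cup N(U)$. We write $U+v$ and $U-v$ for adding and removing a vertex. Claws and forks in $G$ are always induced, and we identify them with their vertex sets. A claw has one \emph{center} and three \emph{leaves}. The following is the definition of a fork-free graph in the form we shall use.

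\begin{observation}\label{obs:fork}
In a fork-free graph, let $c$ be a common neighbor of two distinct non-adjacent vertices $x,y$, and let $uv$ be an edge with $u,v\notin N[\{x,y\}]$. Then $c$ is adjacent to both of $u,v$ or to neither.
\end{observation}

\paragraph{Modules.}
A set $M\subseteq V$ is a \emph{module} if every vertex of $N(M)$ is adjacent to all of $M$. It is \emph{non-trivial} if $2\le |M|<|V|$, and $G$ is \emph{prime} if it has no non-trivial module. The smallest module containing two given vertices is found by repeatedly adding a vertex that has both a neighbor and a non-neighbor in the current set. Trying all pairs finds a non-trivial module, if there is one, in polynomial time.

\paragraph{Independent set reconfiguration.}
We call the vertices of the current independent set $I$ \emph{tokens}. A \emph{jump} replaces $I$ by an independent set $I-u+v$, where $u\in I$ and $v\notin I$. It is a \emph{slide} if $uv\in E$. We write $I\reach J$, and call $J$ \emph{reachable} from $I$, if a sequence of slides turns $I$ into $J$. This is an equivalence relation. An instance of \TSR is a triple $(G,I,J)$, where $I$ and $J$ are independent sets of equal size, and the question is whether $I\reach J$. \TJR asks the same question for jumps. If $I$ is maximum, then every jump is a slide, since otherwise $I+v$ would be independent.

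We quote two results. For the fact that the sets in the first one are maximum, see~\cite{BC09} and~\cite[Section~1]{BKW14}.

\begin{theorem}[\cite{HD05}]\label{thm:HD}
\TSR is \PSPACE-complete on instances $(G,I,J)$ in which $G$ has maximum degree at most three and $I,J$ are maximum independent sets.
\end{theorem}

\begin{theorem}[\cite{BKW14}]\label{thm:BKW}
\TSR can be solved in polynomial time on claw-free graphs.
\end{theorem}

\section{Alekseev's theorem for reconfiguration}\label{sec:hard}

Let $G'$ be obtained from $G$ by replacing an edge $uv$ with a path $u,a,b,v$. An \emph{extension} of a maximum independent set $I$ of $G$ is a maximum independent set of $G'$ that contains $I$.

\begin{lemma}\label{lem:subdivide}
Every maximum independent set $I$ of $G$ has an extension, namely $I+a$ or $I+b$. If $K$ and $L$ are extensions of $I$ and $J$, then $I\reach J$ in $G$ if and only if $K\reach L$ in $G'$.
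\end{lemma}
\begin{proof}
An independent set of $G$ misses $u$ or $v$, so we can add $a$ or $b$ to it in $G'$. Conversely, an independent set of $G'$ that is not an independent set of $G$ contains $a$, or $b$, or both $u$ and $v$. Deleting $a$, $b$ or $v$, respectively, makes it an independent set of $G$. Hence $\alpha(G')=\alpha(G)+1$, the first assertion holds, and every maximum independent set of $G'$ is an extension.

Call two maximum independent sets of the same graph \emph{close} if they are equal or one jump, and hence one slide, apart. Two extensions of the same set are close, and so are two sets with a common extension. It therefore suffices to show that close sets of $G$ have close extensions, and that close sets of $G'$ are extensions of close sets.

Let $I_1,I_2$ be close in $G$. If $I_1\cup I_2$ misses $u$, add $a$ to both sets, and if it misses $v$, add $b$ to both. Otherwise the sets differ exactly in $u$ and $v$, and $I_1\cup I_2$ is a common extension.

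Let $K_1\ne K_2$ be close in $G'$. If $K_1\cap K_2$ is an independent set of $G$, then both sets extend it. Otherwise $K_1\cap K_2$ contains $a$, or $b$, or both $u$ and $v$. Deleting $a$, $b$ or $v$, respectively, from $K_1$ and $K_2$ gives close sets of $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Both problems can be solved in nondeterministic polynomial space, so they lie in \PSPACE. Let $h=|V(H)|$. By assumption, $H$ has a cycle, a vertex of degree at least four, or two vertices of degree three in one component. Take an instance as in Theorem~\ref{thm:HD} and apply Lemma~\ref{lem:subdivide} repeatedly, until each original edge has become a path of length $2h+1$. The new graph has maximum degree at most three and no cycle of length at most $h$, and its vertices of degree three are at distance more than $h$ from each other. So it is $H$-free. The new instance is equivalent to the old one. Its sets are maximum, so it has the same answer under both rules.
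\end{proof}

\section{Irrelevant vertices}\label{sec:irrelevant}

From now on $G=(V,E)$ is fork-free and $(G,I,J)$ is an instance of \TSR. A set $X\subseteq V$ is \emph{irrelevant for $I$} if no set reachable from $I$ meets $X$. A reduction rule is \emph{safe} if it preserves the answer. The following rule is clearly safe, and so is the same rule with $I$ and $J$ exchanged.

\begin{description}
\item[Reduction Rule Z.] Let $X$ be irrelevant for $I$. If $X$ meets $J$, reject. Otherwise return $(G-X,I,J)$.
\end{description}

We need two kinds of irrelevant sets.

\begin{lemma}\label{lem:three}
If a vertex $c$ has at least three neighbors in $I$, then $\{c\}$ is irrelevant for $I$.
\end{lemma}
\begin{proof}
A vertex adjacent to a token carries no token, so it suffices to show that a slide preserves the hypothesis. Suppose that a token slides from a neighbor $u$ of $c$ to a vertex $v$. Let $x,y$ be two other tokens adjacent to $c$. Then $u,v\notin N[\{x,y\}]$, so $v$ is adjacent to $c$ by Observation~\ref{obs:fork}.
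\end{proof}

\begin{lemma}\label{lem:blocked}
Let $M$ be a module that is not a clique. If every vertex of $N(M)$ has at least two neighbors in $I$, then $N(M)$ is irrelevant for $I$.
\end{lemma}
\begin{proof}
Again it suffices to show that a slide preserves the hypothesis. No token is on $N(M)$, and none can slide onto $N(M)$. So if a token slides from $u$ to $v$, then $u$ and $v$ are both in $M$ or both outside $N[M]$. In either case they have the same neighbors in $N(M)$. In the first case this holds because $M$ is a module. In the second it follows from Observation~\ref{obs:fork}, applied to two non-adjacent vertices $x,y\in M$.
\end{proof}

Thus the next two rules are safe.

\begin{description}
\item[Reduction Rule A.] If a vertex $c$ has at least three neighbors in $I$, apply Rule Z to $\{c\}$.
\item[Reduction Rule B.] Let $M$ be a module that is not a clique. If every vertex of $N(M)$ has at least two neighbors in $I$, apply Rule Z to $N(M)$. The same rule applies with $I$ and $J$ exchanged.
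\end{description}

\section{Token Sliding in fork-free graphs}\label{sec:fork}

We first remove the modules that escape Rule B, then prove Theorem~\ref{thm:three}, and finally assemble the algorithm.

\subsection{Removing modules}

Let $M$ be a non-trivial module to which Rule B does not apply. Then each of $I$ and $J$ has at most one vertex in $M$, since two such vertices would be non-adjacent and would both be adjacent to all of $N(M)$.

\begin{description}
\item[Reduction Rule C.] For such a module $M$, choose $m\in M$ with $J\cap M\subseteq\{m\}$. Let $I'$ be obtained from $I$ by replacing its vertex in $M$, if there is one, with $m$. Return $(G-(M-m),I',J)$.
\end{description}

\begin{lemma}\label{lem:contract}
Reduction Rule C is safe.
\end{lemma}
\begin{proof}
We first show that $I\reach I'$ in $G$. We may assume that $I\cap M=\{u\}$ with $u\ne m$. Then $u$ is the only token in $N[M]$. If $u$ is adjacent to $m$, slide it to $m$. Otherwise $M$ is not a clique. As Rule B does not apply, some $c\in N(M)$ is adjacent to no token other than $u$, and we slide $u$ to $c$ and then to $m$.

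Next, consider a sequence of slides from $I'$ to $J$ in $G$. A token can enter $M$ only from $N(M)$, and then $M$ held no token before the move. So $M$ never holds two tokens. Replacing the token in $M$ by $m$ throughout, and dropping repeated sets, gives a sequence of slides from $I'$ to $J$ in $G-(M-m)$. Conversely, every sequence of slides in this induced subgraph is one in $G$.
\end{proof}

\subsection{Claws in prime graphs}

A \emph{leaf set} is the set of leaves of a claw, that is, an independent set of three vertices with a common neighbor. We begin with a local property of claws.

\begin{lemma}\label{lem:local}
Let $Q$ be a claw and let $p\in N(Q)$ be adjacent to at most one leaf of $Q$. Then $p$ is adjacent to the center of $Q$, and all neighbors of $p$ lie in $N[Q]$.
\end{lemma}
\begin{proof}
If $p$ were not adjacent to the center $c$, then $Q+p$ would be a fork. Let $x,y$ be two leaves not adjacent to $p$. If $p$ had a neighbor $s\notin N[Q]$, then $\{c,x,y,p,s\}$ would be a fork.
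\end{proof}

It follows that leaf sets have an exchange property.

\begin{lemma}\label{lem:exchange}
Suppose that $G$ is connected. Let $S$ be a leaf set and let $t\notin S$ have at most one neighbor in $S$. Then $S-s+t$ is a leaf set for some $s\in S$.
\end{lemma}
\begin{proof}
Let $Q$ be a claw with leaf set $S$. The vertex $t$ is not its center, so $t\notin Q$. If $t\in N(Q)$, then $t$ is adjacent to the center by Lemma~\ref{lem:local}, and $t$ forms a leaf set with two leaves not adjacent to it.

Otherwise, follow a path from $t$ until it first meets $N[Q]$, say at $p$. The predecessor of $p$ lies outside $N[Q]$. Hence $p\in N(Q)$, and $p$ is adjacent to two leaves $x,y$ by Lemma~\ref{lem:local}. Applying Observation~\ref{obs:fork} backwards along the path shows that $p$ is adjacent to $t$. So $\{x,y,t\}$ is a leaf set.
\end{proof}

The next lemma is where primality is needed. It uses the standard method of looking for a module among the components of a complement.

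\begin{lemma}\label{lem:pair}
Suppose that $G$ is prime. Let $x,y$ be two vertices and let $T$ be a non-empty independent set. Assume that for each $t\in T$ there is a claw with leaves $x,y,t$ whose center $c_t$ has no neighbor in $T-t$. Then there is a vertex $a\notin N[T]$ such that the vertices of $T+a$ have a common neighbor.
\end{lemma}
\begin{proof}
Let $A$ be the set of vertices outside $N[T]$ that are adjacent to every $c_t$. It contains the non-adjacent vertices $x$ and $y$. Let $M$ be the vertex set of the component of the complement of $G[A]$ that contains them. Since $2\le|M|<|V|$ and $G$ is prime, some vertex $p\notin M$ has both a neighbor and a non-neighbor in $M$. As the complement of $G[M]$ is connected, there are non-adjacent vertices $a,b\in M$ such that $p$ is adjacent to $a$ but not to $b$. For each $t\in T$, the set $Q_t=\{c_t,a,b,t\}$ is a claw with center $c_t$. The vertex $p$ is neither $c_t$ nor $t$, since it is adjacent to exactly one of $a,b$. Thus $p\in N(Q_t)$.

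Suppose that $p$ has no neighbor in $T$. Then $p$ is adjacent to every $c_t$ by Lemma~\ref{lem:local}, so $p\in A$. As $p$ is not adjacent to $b$, we get $p\in M$, a contradiction.

So $p$ has a neighbor $s\in T$. For every $t\in T-s$ we have $s\notin N[Q_t]$. By Lemma~\ref{lem:local}, $p$ is adjacent to two leaves of $Q_t$, and these must be $a$ and $t$. Hence $p$ is adjacent to all of $T+a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
The graph $G$ is connected, since otherwise a component containing a claw would be a non-trivial module. Choose a leaf set $S$ that maximizes $j=|S\cap I|$. As $G$ is $I$-reduced, $j\le 2$. For $s\in S\cap I$, let
\[
T_s=\{t\in I : S-s+t \text{ is a leaf set}\},
\]
and note that $s\in T_s$. We establish two facts.

\smallskip\noindent
(1) \emph{Every token lies in some $T_s$ or has two neighbors in $S\setminus I$.}

This is clear for the tokens in $S$. The neighbors of a token are not tokens, so let $t\in I\setminus S$ have at most one neighbor in $S$. By Lemma~\ref{lem:exchange}, $S-s+t$ is a leaf set for some $s\in S$. The maximality of $j$ forces $s\in I$, and so $t\in T_s$.

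\smallskip\noindent
(2) \emph{For each $s\in S\cap I$ we have $|T_s|\le j$.}

Write $S-s=\{x,y\}$ with $y\notin I$. For $t\in T_s$, let $c_t$ be a common neighbor of $x,y,t$. If $c_t$ were adjacent to some $t'\in T_s-t$, then $\{x,t,t'\}$ would be a leaf set with $j+1$ tokens. So Lemma~\ref{lem:pair} applies to $T_s$, and yields a vertex $a\notin N[T_s]$ such that $T_s+a$ has a common neighbor. As $G$ is $I$-reduced, $|T_s|\le2$. If $|T_s|=2$, then $T_s+a$ is a leaf set with two tokens, so $j=2$. Since $j\geq 1$, this proves (2).

\smallskip
We now count the tokens using (1) and (2). Each vertex of $S\setminus I$ is adjacent to at most two of them. If $j=0$, this gives $2|I|\le 6$. If $j=1$, it gives $|I|\le 1+2$. If $j=2$, write $S=\{r,s,z\}$ with $r,s\in I$. Then $I=T_r\cup T_s$, so $|I|\le4$.

This bound would be enough for Theorem~\ref{thm:main}. To exclude $|I|=4$, suppose that $T_r=\{r,r'\}$ and $T_s=\{s,s'\}$ are disjoint. Let $Q$ be a claw with leaves $r',s,z$, and let $p$ be a common neighbor of $r,s',z$. As $G$ is $I$-reduced, the center of $Q$ is not adjacent to $r$, and $p$ is adjacent to neither $r'$ nor $s$. Thus $p$ has the neighbor $r\notin N[Q]$, and $z$ is the only leaf of $Q$ adjacent to $p$. This contradicts Lemma~\ref{lem:local}.
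\end{proof}

\subsection{The algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given $(G,I,J)$, perform the first of the following steps that applies.
\begin{enumerate}
\item If $G$ is disconnected, reject if $I$ and $J$ have different sizes in some component. Otherwise recurse on each component, and accept if all of them are accepted.
\item If $G$ is not $I$-reduced, apply Rule A and recurse.
\item If $G$ has a non-trivial module $M$, apply Rule B to $M$ if possible and Rule C otherwise, and recurse.
\item If $|I|\le3$, decide whether $I\reach J$ by breadth-first search on the at most $|V|^3$ independent sets of size $|I|$.
\item Otherwise $G$ is prime and $I$-reduced, and $|I|\ge4$. By Theorem~\ref{thm:three}, $G$ is claw-free. Apply Theorem~\ref{thm:BKW}.
\end{enumerate}
Tokens cannot slide between components and the rules are safe, so the answer is correct. All graphs that arise are induced subgraphs of the input, and are therefore fork-free.

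Unless they reject, Steps 2 and 3 delete at least one vertex. For Rule B this holds because $G$ is connected, so that $N(M)\neq\emptyset$. Step 1 splits the vertex set into at least two parts. Hence there are $O(|V|)$ calls in total, and each takes polynomial time.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

After preprocessing, a claw can survive only in a component with at most three tokens. The number three is optimal in Theorem~\ref{thm:three}. To see this, take a $6$-cycle and add a vertex adjacent to every second vertex of the cycle. The result is $K_{3,4}$ minus a matching of size three, which is prime and fork-free and contains a claw. It is $I$-reduced when $I$ consists of the other three vertices of the cycle.

The complexity of \TJR on fork-free graphs, left open in~\cite{BBM24}, is not settled by our argument. Theorem~\ref{thm:three} does not depend on how tokens move, but the preprocessing does: a jump can take a token out of a module, or away from a vertex adjacent to three tokens.

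\end{document}
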